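# The long-range, long-time limit of the reactive-telegraph equation in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedotov predicted that fronts of the reactive-telegraph equation are governed, on large scales, by a relativistic Hamilton-Jacobi equation. Henderson and Souganidis showed that the equation does not preserve positivity in dimensions two and higher, so that the Hopf-Cole transform behind the prediction need not be defined. We prove that the prediction is nevertheless correct, in every dimension and for every relaxation time, if the logistic reaction is continued outside $[0,1]$ so as to push the density back to that interval. For the unmodified logistic polynomial, we prove the prediction in every dimension when the relaxation time is small. We also show that it fails for the polynomial, through blow-up, when the relaxation time exceeds $1/\sqrt2$ and the dimension is large.

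## 1. Introduction

A population that grows logistically and disperses according to Fick's law is described by the Fisher-KPP equation. If the flux $j$ needs a time $\tau>0$ to respond to the gradient of the density $\rho$, one obtains instead
$$\rho_t+\operatorname{div}j=rF(\rho),\qquad \tau j_t+D\rho=-j, \tag{1.1}$$
where $D$ is the spatial gradient and $r$ is the growth rate. For $r=1$ and $F(\rho)=\rho(1-\rho)$, eliminating $j$ gives the reactive-telegraph equation
$$\tau\rho_{tt}+(1-\tau(1-2\rho))\rho_t=\Delta\rho+\rho(1-\rho). \tag{1.2}$$
Signals now travel with speed at most $a:=1/\sqrt\tau$.

To locate the front, we rescale space and time by the same factor and let the growth rate vary on the large scale. This leads to
$$\begin{cases}\epsilon\rho^\epsilon_t+\epsilon\operatorname{div}j^\epsilon=r(x)F(\rho^\epsilon),\qquad \epsilon\tau j^\epsilon_t+\epsilon D\rho^\epsilon=-j^\epsilon&\text{in }\mathbb R^n\times\mathbb R_+,\\ \rho^\epsilon(\cdot,0)=\rho_0,\qquad j^\epsilon(\cdot,0)=0,\end{cases} \tag{1.3}$$
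where $\mathbb R_+:=(0,\infty)$. We always assume that
$$\rho_0\in C_c^\infty(\mathbb R^n),\quad 0\le\rho_0\le1,\quad G_0:=\{\rho_0>0\}\ne\emptyset, \tag{1.4}$$
and that $r$ is bounded and Lipschitz with $\inf r>0$. We write $d(x)$ for the distance from $x$ to $G_0$.

Fedotov [7, 8] studied the limit $\epsilon\to0$ formally. To state his prediction we introduce, for $\ell>-1/\tau$ and $|v|\le a$,
$$\omega_\ell(p):=\frac{\tau\ell-1}{2\tau}+\sqrt{\Big(\frac{1+\tau\ell}{2\tau}\Big)^2+\frac{|p|^2}{\tau}},\qquad L_\ell(v):=\frac{\tau\ell-1}{2\tau}+\frac{1+\tau\ell}{2\tau}\sqrt{1-\tau|v|^2}.$$
Thus $\omega_\ell(p)$ is the root of $(\omega-\ell)(1+\tau\omega)=|p|^2$ with $1+\tau\omega>0$, and
$$\omega_\ell(p)=\max_{|v|\le a}\big(L_\ell(v)-v\cdot p\big). \tag{1.5}$$
The prediction is that $\epsilon\log\rho^\epsilon$ converges to the solution of
$$\max\big(J_t-\omega_{r(x)}(DJ),\,J\big)=0,\qquad J(\cdot,0)=0\ \text{ on }\overline{G_0},\quad J(\cdot,0)=-\infty\ \text{ elsewhere}.$$
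We take Freidlin's representation formula [9] as the definition of this solution:
$$J(x,t):=\sup\Big\{\min_{0\le s\le t}\int_s^tL_{r(\gamma)}(\dot\gamma)\ :\ |\dot\gamma|\le a,\ \gamma(0)\in\overline{G_0},\ \gamma(t)=x\Big\}. \tag{1.6}$$
When $r\equiv1$, Jensen's inequality gives $J=\min(0,tL_1(d(x)/t))$ for $d(x)\le at$, and $J=-\infty$ otherwise. The predicted front is then $\{d(x)=c_\tau t\}$, with
$$c_\tau=\frac2{1+\tau}\ \text{ if }\tau\le1,\qquad c_\tau=\frac1{\sqrt\tau}\ \text{ if }\tau\ge1. \tag{1.7}$$

Henderson and Souganidis [13] showed that, for $n\ge2$, solutions of (1.2) starting in $[0,1]$ may become negative. Hence neither the logarithm nor the maximum principle is available, and they turned to a kinetic model. Here we return to the telegraph equation itself.

Since solutions may leave $[0,1]$, the model is not complete until $F$ is prescribed outside this interval. Our first result concerns any continuation that drives the density back:
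$$\begin{cases}F\text{ is Lipschitz on }\mathbb R,\quad F(\rho)=\rho(1-\rho)\text{ on }[0,1],\quad\text{and, for some }\beta>0,\\ F(\rho)\ge\beta|\rho|\ \text{ if }\rho\le0,\qquad F(\rho)\le-\beta(\rho-1)\ \text{ if }\rho\ge1.\end{cases} \tag{1.8}$$
This assumption does not restore positivity, whose failure is caused by the wave operator.

**Theorem 1.1.** *Let $n\ge1$ and $\tau>0$. Assume (1.8) and that $\tau r-1$ does not change sign, which is automatic if $r$ is constant.*

*(i) For compact sets $K_0\subset\{J<0\}$ and $K_1\subset\operatorname{Int}\{J=0\}$ in $\mathbb R^n\times\mathbb R_+$, there is $c>0$ such that, for small $\epsilon$,*
$$\|\rho^\epsilon\|_{L^2(K_0)}+\|\rho^\epsilon-1\|_{L^2(K_1)}\le e^{-c/\epsilon}.$$

*(ii) For every $X\in\mathbb R^n\times\mathbb R_+$,*
$$\lim_{\eta\to0}\liminf_{\epsilon\to0}\ \epsilon\log\iint_{B_\eta(X)}|\rho^\epsilon|=\lim_{\eta\to0}\limsup_{\epsilon\to0}\ \epsilon\log\iint_{B_\eta(X)}|\rho^\epsilon|=J(X).$$

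The result is global in time and requires no regularity of the front. By (1.7), the transition at $\tau=1$ to a front moving at the maximal speed takes place in every dimension. For the kinetic model of [13] it takes place only when $n=1$. If $\tau r-1$ changes sign, the proof still gives (i) for $K_1\subset\operatorname{Int}\{\tilde J=0\}$, where $\tilde J$ is defined by (1.6) with $r$ replaced by
$$\tilde r:=\min(r,1/\tau).$$

We next consider (1.2) exactly as written, where the reaction amplifies negative values. For small $\tau$ the loss of positivity turns out to be transient, and the formal computation is valid pointwise.

**Theorem 1.2.** *Let $r\equiv1$ and $F(\rho)=\rho(1-\rho)$ on $\mathbb R$. There are $\tau_0,k,C>0$, depending only on $n$, such that the following holds for $\tau\le\tau_0$. If $(\epsilon\sqrt\tau)^{|\alpha|}|D^\alpha\rho_0|\le1$ for $|\alpha|\le k$, then (1.3) has a global smooth solution, and*
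$$-Ce^{-t/(4\epsilon\tau)}\le\rho^\epsilon\le C.$$
*On each compact subset of $\{d(x)<at\}$, $\rho^\epsilon$ is positive for small $\epsilon$ and $\epsilon\log\rho^\epsilon\to J$ uniformly. Moreover, $\rho^\epsilon\to0$ in $\{J<0\}$ and $\rho^\epsilon\to1$ in $\operatorname{Int}\{J=0\}$, locally uniformly.*

The last result shows that one cannot dispense with both (1.8) and the smallness of $\tau$.

**Theorem 1.3.** *Let $r\equiv1$, $F(\rho)=\rho(1-\rho)$ on $\mathbb R$, and $\tau>1/\sqrt2$. For every sufficiently large $n$ there are $\rho_0$ satisfying (1.4) and $\epsilon_k\to0$ such that the solution of (1.3) with $\epsilon=\epsilon_k$ blows up by the time $2\sqrt{\epsilon_k}$.*

For the polynomial, we do not decide the pairs $(n,\tau)$ left between Theorems 1.2 and 1.3.

We comment on the proofs. The upper bound in Theorem 1.1 is a weighted energy estimate in the style of Davies [5]. The difficulty is the lower bound. In place of positivity, we show that the density minus the energy, $\rho-\frac12(\rho^2+\tau|j|^2)$, acts as a super-solution when tested against exponential weights. Weighted integrals detect only maxima, so only the upper half-relaxed limit [1] can be used. We prove that it satisfies the *super*-solution inequality where it is touched from *above*. For convex Hamiltonians this is enough, as in the theory of Barron and Jensen [2]. Since no $L^\infty$ bound is available, we must also rule out concentration of $\rho^\epsilon$ on small sets. We do so by an equipartition argument of compensated compactness type [19].

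Theorem 1.2 rests on an exact reformulation. The density is a differential expression in a potential, which solves an integral equation with a nonnegative Riesz kernel [18]. The derivatives enter that equation only quadratically, and an interpolation inequality absorbs them. What remains is a monotone integral inequality of the kind studied by Weinberger [20]. In Theorem 1.3, the curvature of a converging front in high dimension acts as a negative damping. We conclude there with the test function method [16].

We now discuss earlier work. For $\tau=0$ the limit is due to Freidlin [9] and to Evans and Souganidis [6]. In one dimension, traveling waves of (1.2) were constructed by Hadeler [12] for $\tau<1$. Bouin, Calvez and Nadin [4] treated all $\tau$, proved that the minimal speed is (1.7), and studied stability. Hillen [15] considered (1.1) in bounded domains. For wave equations with constant damping, see Gallay and Raugel [11] and Gallay and Joly [10] for one-dimensional fronts. Hilhorst and Nara [14] studied a bistable singular limit by means of a comparison principle derived from Kirchhoff's formula. Kinetic models in several dimensions, which preserve positivity, are treated in [13] and by Bouin and Caillerie [3]. We know of no earlier proof of the Hamilton-Jacobi limit of (1.3) for $n\ge2$.

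### Organization of the paper

Section 2 contains the upper bounds and the substitute for positivity. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5, respectively. The Appendix contains an interpolation inequality.

### The notion of solution

The system (1.3) is semilinear and symmetric hyperbolic. Under (1.8) it has a unique global solution, whose first derivatives belong to $L^\infty_{loc}([0,\infty);L^2)$. This justifies the identities below. For the polynomial we use the maximal smooth solution, which continues as long as it stays bounded. In both cases the solution vanishes where $d(x)>at$.

## 2. Bounds and a substitute for positivity

In Sections 2 and 3 we assume (1.8) and drop the superscript $\epsilon$. Constants do not depend on $\epsilon\le1$. Set
$$E:=\tfrac12(\rho^2+\tau|j|^2),\quad E_1:=\tfrac12((1-\rho)^2+\tau|j|^2),\quad m:=|\rho|+E,\quad \mathcal D:=r(1-\rho)F+|j|^2 .$$
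It follows from (1.3) that
$$\epsilon E_t+\epsilon\operatorname{div}(\rho j)=r\rho F-|j|^2,\qquad \epsilon\partial_tE_1-\epsilon\operatorname{div}((1-\rho)j)=-\mathcal D. \tag{2.1}$$
If $\Psi$ is smooth and $\Phi:=\Psi-\epsilon\tau\Psi_t$, then also
$$\epsilon\frac d{dt}\int(\Phi\rho+\epsilon\tau D\Psi\cdot j)\,dx=\int\big(\Phi rF+(\epsilon\Phi_t+\epsilon^2\Delta\Psi)\rho\big)\,dx. \tag{2.2}$$
We record the following consequences of (1.8):
$$\begin{gathered}\rho F\le\min(\rho^2,1),\quad |F|\le C|\rho|,\quad F^2+|j|^2\le C\mathcal D,\quad \mathcal D\le Cm,\quad E_1\le C(1+\mathcal D),\\ m\le C\mathcal D\ \text{ where }|\rho-1|\ge\tfrac12,\qquad E_1\le C\mathcal D\ \text{ where }\rho\ge\tfrac18.\end{gathered} \tag{2.3}$$
We call $(x,t)/\epsilon$ the microscopic variables. In these variables the problem is (1.3) with $\epsilon=1$, growth rate $r(\epsilon x)$ and datum $\rho_0(\epsilon x)$.

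### The a priori bounds

**Lemma 2.1.** *The function $J$ is upper semicontinuous and, for every compact $K$,*
$$\limsup_{\epsilon\to0}\ \epsilon\log\iint_KE\le2\max_KJ.$$
*In microscopic variables, the integrals of $E_1$, $m$ and $\mathcal D$ over unit cubes are uniformly bounded.*

*Proof.* For $k>0$ let
$$J_k(x,t):=\sup_{|\dot\gamma|\le a,\ \gamma(t)=x}\ \min\Big\{-kd(\gamma(0))+\int_0^tL_{r(\gamma)}(\dot\gamma),\ \min_{0\le s\le t}\int_s^tL_{r(\gamma)}(\dot\gamma)\Big\}.$$
Translating, shortening and extending paths shows that $J_k\le0$ is locally Lipschitz. Since $L$ is concave in $v$, the integrals are upper semicontinuous under uniform convergence of paths. The Arzelà-Ascoli theorem then gives $J_k\downarrow J$. Hence $J$ is upper semicontinuous and $\max_KJ_k\to\max_KJ$.

If $J_k(x,t)<0$ and $|v|\le a$, appending a segment gives
$$J_k(x+hv,t+h)\ge J_k(x,t)+hL_{r(x)}(v)+o(h).$$
By (1.5), $\partial_tJ_k\ge\omega_{r(x)}(DJ_k)$ a.e. in $\{J_k<0\}$. Now (2.1) yields
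$$\epsilon\frac d{dt}\int e^{-2J_k/\epsilon}E=\int e^{-2J_k/\epsilon}\big(r\rho F-|j|^2-2E\,\partial_tJ_k-2\rho j\cdot DJ_k\big).$$
In $\{J_k<0\}$ the bracket is at most
$$-(\partial_tJ_k-r)\rho^2-2\rho j\cdot DJ_k-(1+\tau\partial_tJ_k)|j|^2\le0 .$$
In $\{J_k=0\}$ the derivatives of $J_k$ vanish a.e., so the integrand is at most $r$. The solution has bounded support, and $J_k(\cdot,0)=0$ on $G_0$. Therefore $\int e^{-2J_k/\epsilon}E\le C/\epsilon$ for bounded times. The first estimate follows on letting $\epsilon\to0$ and then $k\to\infty$.

In microscopic variables, let $w=e^{-\sigma|x-x_0|}$ with $\sigma$ small. By (2.1) and (2.3),
$$\frac d{dt}\int wE_1\le C\sigma\int wE_1-\int w\mathcal D\le-c\int wE_1+C\int w .$$
This gives the last claim. ∎

### The substitute for positivity

Let $h(\rho):=\rho-\rho^2/2$, so that $|h|\le m$. On $[0,3/2]$ we have $h\ge\rho/4\ge(\rho+\rho^2/2)/7$. Together with (2.3), this gives $h\ge m/7-C\mathcal D$ for all values of $\rho$ and $j$. Consequently, for all small $\delta>0$,
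$$\tfrac12\mathcal D-\ell h(\rho)\ge\tfrac\delta7m\qquad\text{if }-17\delta\le\ell\le-\delta. \tag{2.4}$$

**Lemma 2.2.** *Let $\phi$ be smooth on $\mathbb R^n\times[0,T+\eta]$ with $1+\tau\phi_t\ge1/2$, and set*
$$\ell:=\phi_t-\frac{|D\phi|^2}{1+\tau\phi_t},\qquad \Phi:=(1+\tau\phi_t)e^{-\phi/\epsilon}.$$
*Then*
$$\frac\epsilon2\int\Phi(\cdot,0)\rho_0+\int_0^T\!\!\int\Phi\Big(\tfrac12\mathcal D-\ell h(\rho)-C_0\epsilon|D^2_{x,t}\phi|\,m\Big)\le C\int_T^{T+\eta}\!\!\int e^{-\phi/\epsilon}m. \tag{2.5}$$
*Here $C_0=C_0(n,\tau)$. The constant $C$ depends on $\phi$, $T$ and $\eta$ only through $\eta$ and bounds for the first and second derivatives of $\phi$ on the support of the solution.*

*Proof.* Let $\chi(t)$ be smooth, equal to $1$ for $t\le T$ and to $0$ near $T+\eta$. Take $\Psi=\chi e^{-\phi/\epsilon}$. Then $\Psi-\epsilon\tau\Psi_t$ agrees with $\Phi$ for $t\le T$, and we call it $\Phi$ for all $t$. Multiply the first identity in (2.1) by $\Phi$, subtract it from (2.2), and integrate. We find
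$$\epsilon\int\Phi(\cdot,0)h(\rho_0)+\iint\Pi=0,\qquad \Pi:=\Phi\mathcal D+(\epsilon\Phi_t+\epsilon^2\Delta\Psi)\rho-\epsilon\Phi_tE-\epsilon\rho j\cdot D\Phi .$$
For $t\ge T$ we have $|\Pi|\le Ce^{-\phi/\epsilon}m$. For $t\le T$,
$$\Pi\ge\Phi\big(\mathcal D-\ell\rho+\phi_tE+\rho j\cdot D\phi-C_0\epsilon|D^2_{x,t}\phi|\,m\big).$$
Since $|D\phi|^2=(\phi_t-\ell)(1+\tau\phi_t)$, we have $2|\rho j\cdot D\phi|\le(\phi_t-\ell)\rho^2+(1+\tau\phi_t)|j|^2$. Hence
$$\phi_tE+\rho j\cdot D\phi\ge\tfrac\ell2\rho^2-\tfrac12|j|^2.$$
We conclude using $|j|^2\le\mathcal D$ and $h(\rho_0)\ge\rho_0/2$. ∎

## 3. The half-relaxed limit and the proof of Theorem 1.1

### The half-relaxed limit

Fix an arbitrary sequence $\epsilon\to0$. Along it, define for $X\in\mathbb R^n\times\mathbb R_+$
$$\overline J(X):=\lim_{\eta\to0}\limsup_{\epsilon\to0}\ \epsilon\log\iint_{B_\eta(X)}m,$$
and set $\overline J(y,0):=0$ for $y\in G_0$. This function is upper semicontinuous, and it is nonpositive by Lemma 2.1. For continuous $\phi$ and compact $K\subset\mathbb R^n\times\mathbb R_+$, a covering argument gives
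$$\sup_{\operatorname{Int}K}(\overline J-\phi)\le\limsup_{\epsilon\to0}\ \epsilon\log\iint_Ke^{-\phi/\epsilon}m\le\max_K(\overline J-\phi). \tag{3.1}$$
We first show that mass spreads at least as it would without reaction.

**Lemma 3.1.** *Let $0\le s<t$ and $|x-y|<a(t-s)$, with $y\in G_0$ if $s=0$. Then*
$$\overline J(x,t)\ge\overline J(y,s)+(t-s)L_0\Big(\frac{x-y}{t-s}\Big).$$

*Proof.* For $k>0$ and small $\delta>0$, let
$$\phi(z,t'):=\max_p\Big\{p\cdot(z-x)-\frac{|p|^2}{2k}-(t-t')\,\omega_{-\delta}(p)\Big\}.$$
The function $\omega_{-\delta}$ is smooth and convex with bounded Hessian. Hence, for $t'\le t+\eta$ and $\eta$ small, the expression in braces is uniformly concave in $p$. It follows that $\phi$ is smooth and $\phi_t=\omega_{-\delta}(D\phi)\ge-\delta$. Moreover, $\phi(z,t)=k|z-x|^2/2$ and, by (1.5),
$$\phi(y,s)\le-(t-s)L_{-\delta}\Big(\frac{x-y}{t-s}\Big).$$

Lemma 2.2 applies with $\ell\equiv-\delta$. By (2.4), for small $\epsilon$,
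$$\epsilon\int e^{-\phi(\cdot,0)/\epsilon}\rho_0+\int_0^t\!\!\int e^{-\phi/\epsilon}m\le C\int_t^{t+\eta}\!\!\int e^{-\phi/\epsilon}m .$$
Using (3.1) and letting $\eta\to0$, we obtain
$$\overline J(y,s)-\phi(y,s)\le\max_z\big(\overline J(z,t)-k|z-x|^2/2\big).$$
Now let $k\to\infty$ and then $\delta\to0$. ∎

### The limiting inequality

**Lemma 3.2.** *Let $\phi$ be smooth, and suppose that $\overline J-\phi$ has a local maximum at $X_0=(x_0,t_0)$, with $t_0>0$ and $-\infty<\overline J(X_0)<0$. Then*
$$\phi_t(X_0)\ge\omega_{\tilde r(x_0)}(D\phi(X_0)).$$

*Proof.* Write $\sigma=\phi_t(X_0)$, $p=D\phi(X_0)$ and $r_0=r(x_0)$. Applying Lemma 3.1 forward from $X_0$ gives $\sigma+v\cdot p\ge L_0(v)$ for $|v|<a$. Thus $\sigma\ge\omega_0(p)$, and $\sigma=\omega_\ell(p)$ for some $\ell\ge0$. Since $\omega_\ell$ increases with $\ell$, we must show that $\ell\ge\tilde r(x_0)$. Suppose instead that
$$0\le\ell<\min(r_0,1/\tau).$$

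**Step 1: localization.** We may assume that $\phi(X_0)=\overline J(X_0)$, and that the maximum is strict on a closed ball $B$ about $X_0$ on which $\overline J<0$. Set
$$Z:=\iint_Be^{-\phi/\epsilon}m,\qquad\langle f\rangle:=\frac1Z\iint_Be^{-\phi/\epsilon}f .$$
By (3.1), $\epsilon\log Z\to0$ along a subsequence, to which we pass. Again by (3.1), the probability measures $Z^{-1}e^{-\phi/\epsilon}m1_B$ concentrate at $X_0$.

Let $\chi\in C_c^\infty(\operatorname{Int}B)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $X_0$. Use $\chi e^{-\phi/\epsilon}$ as the test function in (2.2) and in the first identity of (2.1). Since $|F|+|\rho F|\le Cm$, we obtain
$$\langle r_0F-\ell\rho\rangle\to0,\qquad\big\langle r_0\rho F-\sigma E-\rho j\cdot p-|j|^2\big\rangle\to0. \tag{3.2}$$

**Step 2: equipartition.** We claim that
$$\langle\rho^2\rangle\le\tau\langle|j|^2\rangle+o(1). \tag{3.3}$$
Let $(\tilde\rho,\tilde j):=\chi e^{-\phi/(2\epsilon)}(\rho,j)$. Then
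$$\epsilon(\tilde\rho_t+\operatorname{div}\tilde j)=f_1,\qquad\epsilon(\tau\tilde j_t+D\tilde\rho)=f_2,\qquad\|f_1\|_2^2+\|f_2\|_2^2\le CZ.$$
Take the Fourier transform, with $(\xi,\theta)$ dual to $(x,t)/\epsilon$. The vector $(\sqrt\tau\theta,\xi)\hat{\tilde\rho}$ equals $-(\sqrt\tau\,\xi\cdot\hat{\tilde j},\ \tau\theta\hat{\tilde j})$ up to terms in $\hat f_1,\hat f_2$. Therefore
$$|\hat{\tilde\rho}|\le\sqrt\tau\,|\hat{\tilde j}|+C\,\frac{|\hat f_1|+|\hat f_2|}{|(\xi,\theta)|}.$$
The part of $\tilde\rho$ with frequencies $|(\xi,\theta)|\ge\Lambda$ thus has $L^2$ norm at most $\sqrt\tau\|\tilde j\|_2+C\sqrt Z/\Lambda$.

The remaining part has norm at most $2\|\tilde\rho_b\|_2$, where $\tilde\rho_b$ is the average of $\tilde\rho$ over balls of radius $b\epsilon$ and $b=b(\Lambda)$ is small. On such balls $e^{-\phi/\epsilon}$ varies by a bounded factor. Hence
$$\|\tilde\rho_b\|_2^2\le C_b\,\epsilon^{-n-1}\Big(\iint_B|\rho|\Big)\iint_Be^{-\phi/\epsilon}|\rho|=o(Z),$$
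because $\overline J<0$ on $B$. Letting $\epsilon\to0$ and then $\Lambda\to\infty$ proves (3.3).

**Step 3: the contradiction.** We have $|\rho j\cdot p|\le a|p|E$ and $\sigma-a|p|\ge(\tau\ell-1)/(2\tau)$. By (3.2) and (3.3),
$$\langle r_0\rho F\rangle\ge\frac{\tau\ell-1}{4\tau}\langle\rho^2\rangle+\frac{\tau\ell+3}{4}\langle|j|^2\rangle-o(1)\ge\frac{\tau\ell+1}{2\tau}\langle\rho^2\rangle-o(1). \tag{3.4}$$
Let $G:=r_0F-\ell\rho$, $\rho_*:=1-\ell/r_0\in(0,1]$ and $c_*:=(1-\tau\ell)/(2\tau)>0$. We have shown that $\langle G\rangle\to0$ and $\langle\rho G\rangle\ge c_*\langle\rho^2\rangle-o(1)$. Thus
$$\big\langle(\rho_*-\rho)G+c_*\rho^2\big\rangle\le o(1).$$
By (1.8), $(\rho_*-\rho)G$ is nonnegative on $\mathbb R$ and is at least $c|\rho|$ for $|\rho|\le\rho_*/2$. Hence $\langle|\rho|+\rho^2\rangle\to0$. The first inequality in (3.4) then gives $\langle|j|^2\rangle\to0$. This contradicts $\langle m\rangle=1$. ∎

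**Lemma 3.3.** *For all $X\in\mathbb R^n\times\mathbb R_+$ and small $\eta>0$,*
$$\liminf_{\epsilon\to0}\ \epsilon\log\iint_{B_\eta(X)}m\ge\tilde J(X).$$
*If $\tau r-1$ does not change sign, then $\tilde J=J$.*

*Proof.* If $\tau r\le1$, then $\tilde r=r$. If $\tau r\ge1$, both Lagrangians are nonnegative, so $J$ and $\tilde J$ both equal $0$ for $d(x)\le at$ and $-\infty$ elsewhere. This proves the last claim. Since the sequence defining $\overline J$ is arbitrary, it remains to show that $\overline J\ge\tilde J$.

Let $\gamma$ be a smooth path on $[0,t]$ with $|\dot\gamma|<a$ and $\gamma(0)\in G_0$. Set
$$g(s):=\overline J(\gamma(s),s),\qquad I(s):=\int_s^tL_{\tilde r(\gamma)}(\dot\gamma).$$
The function $g$ is upper semicontinuous. By Lemma 3.1, $g(s)+s/(2\tau)$ is nondecreasing, so $g$ is finite and has no downward jumps.

Suppose that $\varphi$ is smooth and $g-\varphi$ has a strict local maximum at $s_0\in(0,t)$, with $g(s_0)<0$. As $k\to\infty$, the function $\overline J(x,s)-\varphi(s)-k|x-\gamma(s)|^2$ has local maxima at points converging to $(\gamma(s_0),s_0)$, along which $\overline J\to g(s_0)$. Lemma 3.2 and (1.5) with $v=\dot\gamma$ give, in the limit, $\varphi'(s_0)\ge-I'(s_0)$. Thus $(g+I)'\ge0$ in the viscosity sense, and $g+I$ is nondecreasing on every open interval on which $g<0$.

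We deduce that $g(t)\ge\min I$. Indeed, let $s_1$ be the last time at which $g+I\ge\min I$. It exists because $g(0)=0$. If $s_1<t$, then $g<0$ on $(s_1,t]$. Hence $(g+I)(t)\ge(g+I)(s_1)\ge\min I$, a contradiction.

Finally, every path in (1.6) is a limit in $W^{1,1}$ of paths of the above kind. We conclude by the upper semicontinuity of $\overline J$. ∎

### Propagation

We now assume that $\tau r-1$ does not change sign, and we work in microscopic variables. Nečas' inequality [17] states that, on a box $Q$,
$$\|f-f_Q\|_{L^2(Q)}\le C_Q\|D_{x,t}f\|_{H^{-1}(Q)},$$
where $f_Q$ is the mean of $f$. Since $\rho_t=rF-\operatorname{div}j$ and $D\rho=-j-\tau j_t$, (2.3) gives
$$\iint_Q(\rho-\rho_Q)^2\le C_Q\iint_Q\mathcal D. \tag{3.5}$$
Call a unit cube $q$ of the integer lattice *occupied* if $\rho_q>1/4$. If $q$ is not occupied, then $|\rho|+\rho^2\le C(\rho-\rho_q)^2$ where $\rho>1/2$. By (2.3) and (3.5),
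$$\iint_qm\le C\iint_q\mathcal D\qquad\text{if }q\text{ is not occupied}. \tag{3.6}$$

**Lemma 3.4.** *Let $K\subset\operatorname{Int}\{J=0\}$ be compact. There is $C$ such that, for small $\epsilon$, every point of $K/\epsilon$ is within distance $C$ of an occupied cube.*

*Proof.* Fix $\eta>0$ such that the closed $3\eta$-neighborhood of $K$ lies in $\operatorname{Int}\{J=0\}$. Below we fix $\delta$ small and then $R$ large, independently of $\epsilon$.

Let $(x_0,t_0)\in K/\epsilon$ and $t_2:=\lfloor t_0\rfloor$. Let $t_1$ be the smallest integer in $[t_2-\eta/\epsilon,t_2]$ such that no occupied cube meets $\Sigma:=B_R(x_0)\times(t_1,t_2)$. It suffices to bound $t_2-t_1$, so we assume that $t_2-t_1\ge R$.

Choose a smooth $b(t)$ with $b=-\delta$ for $t\le t_1$, $b=\delta$ for $t\ge t_1+R$, and $0\le b'\le4\delta/R$. Apply Lemma 2.2, with cut-off interval $[t_2,t_2+1]$, to
$$\phi(x,t):=\sqrt{8\delta}\,\sqrt{R^2+|x-x_0|^2}+\int_{t_1}^tb .$$
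For $t<t_2$ we have $-17\delta\le\ell\le\delta$, and $\ell\le-\delta$ outside $\Sigma$. Take $R$ so large that $C_0|D^2_{x,t}\phi|\le\delta/14$.

By (2.4), the integrand on the left of (2.5) is at least $\delta\Phi m/14$ outside $\Sigma$. It is at least $\Phi(\frac12\mathcal D-18\delta m)$ everywhere. Since $\Phi$ varies by a bounded factor on unit cubes, (3.6) shows that, for $\delta$ small, each cube meeting $\Sigma$ makes a nonnegative contribution. Bounding the right side of (2.5) by Lemma 2.1, we get
$$\iint_{t<t_1}e^{-\phi}m\le Ce^{-\delta(t_2-t_1)}. \tag{3.7}$$

**Case one:** $t_1-1\ge t_2-\eta/\epsilon$. Then an occupied cube meets $B_R(x_0)\times(t_1-1,t_1)$. The left side of (3.7) is bounded below, and so $t_2-t_1\le C$.

**Case two:** $t_2-t_1>\eta/\epsilon-1$. For $\eta'<\eta$, consider the ball of radius $\eta'/\epsilon$ about $(x_0,t_1-\eta'/\epsilon)$. By Lemma 3.3 and compactness, the integral of $m$ over it is at least $e^{-o(1)/\epsilon}$, uniformly in $(x_0,t_0)$. The left side of (3.7) is therefore at least $e^{-(C\eta'+o(1))/\epsilon}$. If $C\eta'<\delta\eta$, this contradicts (3.7) for small $\epsilon$. ∎

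The next lemma uses only (2.1), so it also applies to the polynomial reaction.

**Lemma 3.5.** *Let $K\subset\operatorname{Int}K'$, where $K,K'\subset\mathbb R^n\times\mathbb R_+$ are compact. Suppose that the integrals of $E_1+|\mathcal D|$ over unit cubes are uniformly bounded. Suppose also that, for a fixed box $Q$, all small $\epsilon$ and all $X\in K'/\epsilon$,*
$$\mathcal D\ge0\ \text{ in }X+Q\qquad\text{and}\qquad\iint_{X+Q}E_1\le C\iint_{X+Q}\mathcal D. \tag{3.8}$$
*Then $\iint_{K/\epsilon}E_1\le e^{-c/\epsilon}$ for some $c>0$ and all small $\epsilon$.*

*Proof.* Let $w:=\exp(-\sigma\operatorname{dist}(\cdot,K/\epsilon))$ with $\sigma\le1$. Multiply (3.8) by $w(X)$, integrate over $K'/\epsilon$, and then use (2.1). The initial time and the points at distance of order $1/\epsilon$ from $K/\epsilon$ contribute exponentially small terms. Thus, with $C$ independent of $\sigma$,
$$\iint wE_1\le C\iint w\mathcal D+O(e^{-c/\epsilon})\le C\sigma\iint wE_1+O(e^{-c/\epsilon}).$$
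We conclude by fixing $\sigma$ small. ∎

*Proof of Theorem 1.1.* The estimate on $K_0$ follows from Lemma 2.1.

Choose a compact neighborhood $K'\subset\operatorname{Int}\{J=0\}$ of $K_1$. By Lemma 3.4, there is a fixed box $Q$ such that $X+Q$ contains an occupied cube $q$ for each $X\in K'/\epsilon$. Then (3.5) holds on $X+Q$ with the mean replaced by $\rho_q$ and a larger constant. Where $\rho\le1/8$ we have $1-\rho\le7(\rho_q-\rho)$, and elsewhere $E_1\le C\mathcal D$. This gives (3.8), and Lemma 3.5 completes the proof of (i).

The upper bound in (ii) follows from Lemma 2.1 and the Cauchy-Schwarz inequality. For the lower bound, suppose first that $-\infty<J(X)<0$. For small $\eta$ we have $2\max_{\overline B_\eta(X)}J<J(X)$. Hence $E$ is negligible in Lemma 3.3, and $m$ may be replaced there by $|\rho|$.

If $J(X)=0$, then $J$ vanishes on a forward cone with vertex $X$, since $L_{r(x)}(v)>0$ for small $v$. Every ball about $X$ then meets $\operatorname{Int}\{J=0\}$, and the lower bound follows from (i). ∎

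## 4. Small relaxation times and the proof of Theorem 1.2

### The integral equation

In this section $\tau\le1/4$, and $(\rho,j)(x,t)$ stands for $(\rho^\epsilon,\sqrt\tau j^\epsilon)(\epsilon\sqrt\tau x,\epsilon\tau t)$. Then
$$\rho_t+\operatorname{div}j=\tau\rho(1-\rho),\qquad j_t+D\rho=-j,\qquad(\rho,j)(\cdot,0)=(g,0), \tag{4.1}$$
where $0\le g\le1$ and $|D^\alpha g|\le1$ for $|\alpha|\le k$. Until we pass to the limit, constants depend only on $n$.

Extend the solution by zero to $t<0$, and set
$$\gamma:=\frac{1-\tau}2,\qquad\mu:=\frac{(1+\tau)^2}4,\qquad W:=(\partial_t+\gamma)^2-\Delta,\qquad S:=g\delta_0-\tau\rho^2,$$
where $\delta_0$ is the Dirac mass at $t=0$. Eliminating $j$ gives $(W-\mu)\rho=(1+\partial_t)S$.

Let $R$ be $\mu$ times the forward fundamental solution of $W$. We identify kernels with the corresponding space-time convolutions. Put $q(y,s):=s^2-|y|^2$ in the cone $\{s\ge|y|\}$ and $q:=0$ elsewhere, and let $N:=n+1$. For $l\ge N$, Riesz's formula [18] for the iterated fundamental solution is
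$$R^l(y,s)=\mu^lc_l\,e^{-\gamma s}q^{\nu_l},\qquad\nu_l=l-\frac{n+1}2,\qquad c_l^{-1}=\pi^{\frac{n-1}2}2^{2l-1}\Gamma(l)\Gamma(\nu_l+1). \tag{4.2}$$
The duplication formula gives $c_l\le1/(2\nu_l)!$. Also $\int R^l\,dy=\mu^le^{-\gamma s}s^{2l-1}/(2l-1)!$ and $\sqrt\mu-\gamma=\tau$. Hence
$$\sum_{l\ge N}R^l\le e^{-\gamma s+\sqrt{\mu q}}\,1_{\{|y|\le s\}},\qquad\sum_{l\ge N}\int R^l\,dy\le e^{\tau s}. \tag{4.3}$$

Define
$$M:=R^N,\qquad B:=\mu^{-1}(1+\partial_t)(R+\dots+R^N),\qquad H:=BM,\qquad u:=\sum_{i\ge1}M^iS .$$
Since $(W-\mu)B=(1+\partial_t)(1-M)$, we have, as long as the solution exists,
$$u=M(u+S),\qquad\rho=B(u+S)=\mu^{-1}(1+\partial_t)\sum_{l=0}^{N-1}(W/\mu)^lu. \tag{4.4}$$
Thus $\rho$ is a differential expression of order $2N-1$ in $u$. Since $M\ge0$,
$$u\le\sum_{i\ge1}M^i(g\delta_0)\le e^{\tau t}. \tag{4.5}$$

We need three more facts about the kernels. Let $\mathcal C:=\{|y|<s<1\}$.

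(a) For $l>N$, (4.2) gives $(1+\partial_t)R^l=(1-\gamma)R^l+\frac{\mu s}{2(l-1)}R^{l-1}$. Hence
$$cR^{N+1}\le H\le C(1+s)\sum_{l=N}^{2N}R^l .$$
Moreover, $e^{\gamma s}M$ and $e^{\gamma s}H$ are nondecreasing in every direction of the forward cone. Therefore, if $\zeta\ge0$ is supported in $\overline{\mathcal C}$, then $M*\zeta\le2\|\zeta\|_1M$ and $H*\zeta\le2\|\zeta\|_1H$.

(b) At time $s$, the kernel $R$ acts as the Fourier multiplier $\mu e^{-\gamma s}\sin(s|\xi|)/|\xi|$. So the multiplier $B(s)$ is bounded by $Ce^{-\gamma s}(1+s)^{2N}$, and its kernel is supported in $\{|y|\le s\}$. Extend $f$ from $B_s(x)$ to a function supported in $B_{s+1}(x)$ with comparable $C^n$ norm. The Sobolev embedding then gives, with $\kappa:=2N+n$,
$$|B(s)f(x)|\le C\vartheta(s)\|f\|_{C^n(B_s(x))},\qquad\vartheta(s):=e^{-\gamma s}(1+s)^\kappa .$$

(c) Fix $l_*=N+1+i_*N$, with $i_*\in\mathbb N$, such that $\nu_*:=\nu_{l_*}\ge\kappa+2$. Let $\zeta_*:=q^{\nu_*}1_{\mathcal C}$. If $Y=(y,s)$ with $|y|\le s$, and $Y'=(y',s')\in\mathcal C$, then
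$$q(Y+Y')\ge q(Y')+2s(s'-|y'|)\ge(1+s)q(Y').$$
Hence, for $f\ge0$,
$$(\zeta_**f)(X-Y)\le Ce^{\gamma s}(1+s)^{-\nu_*}R^{l_*}f(X).$$

### The a priori bounds

**Lemma 4.1.** *Let $A\ge3$, and let $\tau$ be small depending on $A$ and $n$. Suppose that the solution exists and $|u|\le A$ for $t<T$. Then, for $0<t<T$, the functions $u$, $\rho$ and their first derivatives are bounded by $CA$, and*
$$u\ge Mf(u)+\tfrac12M(g\delta_0)\ge0,\qquad\text{where }f(u):=u-\tfrac12A^{-1/2}|u|^{3/2}. \tag{4.6}$$
*Moreover,*
$$cR^{l_*}u-C\vartheta(t)\le\rho\le H(u+g\delta_0)+R^{l_*}u+C\vartheta(t). \tag{4.7}$$

*Proof.* Let $K=K(n)$ be large enough for the two uses of Lemma A.1 below, and take $k:=2K+n$.

**Step 1: regularity.** Let $\|\cdot\|_k$ be the supremum of the $H^k$ norms over unit balls of $\mathbb R^n$. The form of the multiplier and the finite speed of propagation give
$$\|R(s)v\|_{k+1}+\|\partial_sR(s)v\|_k\le Ce^{-s/4}\|v\|_k .$$
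Set $u_l:=R^l(u+S)$ for $1\le l\le N$. Then $u_N=u$ and $\mu\rho=\sum_l(u_l+\partial_tu_l)$. Let
$$y(t):=\sup_{0<s\le t}\sum_l\big(\|u_l(s)\|_{k+1}+\|\partial_tu_l(s)\|_k\big).$$
Since $\|\cdot\|_k$ is an algebra norm, interpolation between $L^\infty$ and $\|\cdot\|_{k+1}$ gives
$$y\le C\big(1+\sup_{s\le t}\|u(s)\|_k+\tau y^2\big)\le\tfrac12y+C(A+\tau y^2).$$
As $y$ is continuous and $y(0+)\le C$, it follows that $y\le CA$ if $\tau A$ is small.

For $t>0$ we have $Wu_l=\mu u_{l-1}$, with $u_0:=u-\tau\rho^2$. Each time derivative therefore costs at most two space derivatives. Hence $u$ and $\rho$ are bounded by $CA$ in $C^K(\mathbb R^n\times(0,T))$.

**Step 2: the quadratic term.** Let $X=(x,t)$ with $t>1$. Apply Lemma A.1 to $u(X-\cdot)$ on $\mathcal C$, with weight $q^{\nu_*}$. By (4.4) and Hölder's inequality, at $X$,
$$\sum_{|\alpha|\le n}|D^\alpha(\rho^2)|\le CA^{1/2}(\zeta_**|u|)^{3/2}\le CA^{1/2}\,\zeta_**|u|^{3/2}. \tag{4.8}$$
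For $t\le1$, regard (4.1) as a linear system with potential $\tau(1-\rho)$, which is bounded in $C^n$. Rescale the backward cone from $(x,t)$ to unit height. The $H^n$ energy estimate and the domain of dependence give $|\rho(x,t)|\le C\|g(x+t\,\cdot)\|_{C^n(B_1)}$. Since $0\le g\le1$, Lemma A.1 on the unit ball yields
$$\rho^2(x,t)\le Ct^{-n}\int_{B_t(x)}g=C\big((s^{-n}1_{\mathcal C})*g\delta_0\big)(x,t). \tag{4.9}$$

**Step 3: positivity.** The kernels $\zeta_*$ and $s^{-n}1_{\mathcal C}$ are integrable. By (a), (4.8) and (4.9), if $\tau A$ is small, then
$$\mathcal K(u+S)\ge\mathcal Kf(u)+\tfrac12\mathcal K(g\delta_0)\qquad\text{for }\mathcal K=M\text{ and }\mathcal K=H. \tag{4.10}$$
For $\mathcal K=M$ this is the first inequality in (4.6). It implies that the negative part of $u$ satisfies $u_-\le\frac32Mu_-$. Thus $u_-=0$ by Gronwall's inequality. On $[0,A]$ the function $f$ is increasing and $f(u)\ge u/2$. This proves (4.6) and shows that $u\ge\frac12Mu$.

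**Step 4: the density.** By (4.10) and (a),
$$H(u+g\delta_0)\ge Bu=H(u+S)\ge\tfrac12Hu\ge cR^{N+1}M^{i_*}u=cR^{l_*}u .$$
To bound $BS$ we use (b). For the part of $S$ with $t\le1$ we use Step 1, and for the rest we use (4.8) and (c). If $\tau A^2\le1$, then
$$|BS|\le C\vartheta(t)+C\tau A\Big(\int_0^\infty(1+s)^{\kappa-\nu_*}ds\Big)R^{l_*}u .$$
Since $\rho=Bu+BS$, (4.7) follows when $\tau A$ is small. ∎

### Global existence and the limit

*Proof of Theorem 1.2.* **Global existence.** We claim that $|u|$ never reaches $A$ if $A=A(n)$ is large and $\tau$ is as in Lemma 4.1. Otherwise, at the first such time $T$, we have $u(X)=A$ at some $X=(x,T)$. By (4.5), $T\ge1/\tau$, and so $M(g\delta_0)(X)\le C\tau$.

The Lipschitz bound on $u$ gives $R^{l_*}u(X)\ge cA$. By (4.7), $\rho(X)\ge cA-C$. For $A$ large, the Lipschitz bound on $\rho$ then gives $M(\rho^2)(X)\ge cA^2$. Since $\iint M=(\mu/\gamma^2)^N\le1+C\tau$, the first equation in (4.4) yields
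$$A\le(1+C\tau)A+C\tau-c\tau A^2 .$$
This is false for $A$ large.

We fix such an $A$, and then $\tau_0$. The solution is bounded, hence global, and Lemma 4.1 holds for all times. Since $\gamma\ge3/8$, (4.7) gives $\rho\ge-Ce^{-t/4}$.

**The upper bound.** By (4.5), (4.7) and (a),
$$|\rho|\le C(1+t)\sum_{l\ge N}R^l(g\delta_0)+C\vartheta(t).$$
We return to the variables of (1.3), with $\tau$ fixed. Then (4.3) gives, for $d(x)\le at$,
$$|\rho^\epsilon(x,t)|\le C(1+t/\epsilon)^\kappa\exp\big(tL_1(d(x)/t)/\epsilon\big).$$
Since $\rho^\epsilon$ is also bounded, $\limsup\epsilon\log|\rho^\epsilon|\le J$ locally uniformly. In particular, $\rho^\epsilon\to0$ locally uniformly in $\{J<0\}$.

**A comparison argument.** Let $u^\epsilon(x,t):=u(x/(\epsilon\sqrt\tau),t/(\epsilon\tau))$. By (4.2) and the inequality $u\ge\frac12M(g\delta_0)$, for small $\epsilon$,
$$u^\epsilon\ge e^{-\gamma t/(\epsilon\tau)}\qquad\text{on any given compact subset of }\{d(x)<at\}. \tag{4.11}$$
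Consider a tube $\Omega=\{t_1\le t\le t_2,\ |x-x_1-tv|\le\eta\}$ with $t_1>0$. Let $\phi\le0$ be smooth with $\phi_t<\omega_1(D\phi)$ on $\Omega$. Suppose that $u^\epsilon\ge e^{\phi/\epsilon}$ in a fixed neighborhood, relative to $\Omega$, of its bottom and lateral boundary. We claim that $u^\epsilon>\theta e^{\phi/\epsilon}$ in $\Omega$ for some $\theta\in(0,1)$ and all small $\epsilon$.

Indeed, the Laplace transform
$$\iint M(y,s)\,e^{-\sqrt\tau p\cdot y-\tau\sigma s}\,dy\,ds$$
equals $\mu^N((\tau\sigma+\gamma)^2-\tau|p|^2)^{-N}$ when $\tau\sigma+\gamma>\sqrt\tau|p|$. It is equal to $1$ for $\sigma=\omega_1(p)$, and therefore exceeds $1$ for smaller $\sigma$. At a first point where $u^\epsilon=\theta e^{\phi/\epsilon}$, (4.6) and the monotonicity of $f$ give, for each fixed $s_0$,
$$1\ge(1-\sqrt\theta)\iint_{s\le s_0}M(y,s)\,e^{-\sqrt\tau D\phi\cdot y-\tau\phi_ts}\,dy\,ds-o(1).$$
By the compactness of $\Omega$, this is impossible if $s_0$ is large and $\theta$ is small.

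**The lower bound.** Let $x_1\in G_0$ and $x_0=x_1+t_0v$ with $|v|<a$. For $\delta>0$ take
$$\phi(x,t):=t\big(\min(0,L_1(v))-\delta\big)-\delta-\Lambda|x-x_1-tv|^2 .$$
By (1.5), $\phi_t<\omega_1(D\phi)$. Take $t_2>t_0$, then $t_1$ and $\eta$ small, and finally $\Lambda$ large. The boundary condition follows from (4.11), and the claim applies. Letting $\delta\to0$ and optimizing in $x_1$, we obtain $\liminf\epsilon\log u^\epsilon\ge J$ locally uniformly in $\{d(x)<at\}$.

In that set $J>-\gamma t/\tau$, so the error term in (4.7) is negligible. Hence $\rho^\epsilon>0$ and $\epsilon\log\rho^\epsilon\to J$ on its compact subsets.

**Convergence to 1.** Let $(x_0,t_0)$ range over a compact subset of $\operatorname{Int}\{J=0\}$. Apply the claim on $\overline B_\eta(x_0)\times[t_0-\eta,t_0]$ with $\phi=\frac12(t-t_0)-|x-x_0|^2$. This is admissible because $\omega_1\ge1$ and $\epsilon\log u^\epsilon\to0$ there. Thus $u^\epsilon$, and by (4.7) also $\rho^\epsilon$, is bounded below by a positive constant on compact subsets of $\operatorname{Int}\{J=0\}$.

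On such sets $E_1\le C\mathcal D$ pointwise. The flux is bounded everywhere, by (4.1) and Lemma 4.1. Lemma 3.5 shows that $\rho^\epsilon-1$ is exponentially small in $L^2$ on these sets. Since $\rho^\epsilon$ has Lipschitz constant $O(1/\epsilon)$, the convergence is uniform. ∎

## 5. The failure of the limit: proof of Theorem 1.3

We work with (1.1), where $r=1$ and $F=\rho-\rho^2$. Choose $\sigma>1$ with
$$(1-\tau)\sigma<1\qquad\text{and}\qquad\sigma-\frac1{\tau\sigma}>3 .$$
For $\tau\ge1$ any large $\sigma$ works. For $\tau<1$ take $\sigma$ close to $1/(1-\tau)$, since $\frac1{1-\tau}-\frac{1-\tau}\tau>3$ is equivalent to $2\tau^2>1$.

Let $\lambda^2:=(\sigma-1)(1+\tau\sigma)$. Then $\sigma=\omega_1(\lambda)$, and the first condition means that $\sigma>a\lambda$. Finally, fix $q\in(0,\lambda)$ so small that
$$P:=\sigma-\frac{1+q^2}{\tau\sigma}>3,$$
and define $b>0$ by $q^2+bq=\lambda^2$. None of these numbers depends on $n$.

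### A converging front

Let $\varphi(x):=\int e^{p\cdot x}d\nu(p)$, where $\nu$ is the uniform measure on $\{|p|=\lambda\}$, normalized so that $\varphi=1$ on $\{|x|=n/b\}$. On the mode $e^{p\cdot x}$, the linear part of the system for $(\rho,\sqrt\tau j)$ is given by the symmetric matrix
$$\mathcal A(p)=\begin{pmatrix}1&-ap^T\\-ap&-\tau^{-1}I\end{pmatrix}.$$
Its largest eigenvalue is $\omega_1(p)$ and is simple. Let $v_0\neq0$ be the first entry of the corresponding unit eigenvector for $|p|=\lambda$.

We solve the system with data $\rho=v_0^{-2}e^{-\sigma T}\varphi$ and $j=0$ at $t=-T$ by the series
$$(\rho,\sqrt\tau j)=\sum_{k\ge1}\int c_k(t;p_1,\dots,p_k)\,e^{(p_1+\dots+p_k)\cdot x}\,d\nu^{\otimes k}. \tag{5.1}$$
With $\mathbf e:=(1,0,\dots,0)$, the coefficients are determined by $c_1(-T)=v_0^{-2}e^{-\sigma T}\mathbf e$, $c_k(-T)=0$ for $k\ge2$, and
$$\dot c_k=\mathcal A(p_1+\dots+p_k)c_k-\sum_{i=1}^{k-1}\big(\mathbf e\cdot c_i(p_1,\dots,p_i)\big)\big(\mathbf e\cdot c_{k-i}(p_{i+1},\dots,p_k)\big)\,\mathbf e .$$
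Since $\omega_1$ is $a$-Lipschitz, $\omega_1(k\lambda)\le k\sigma-(\sigma-a\lambda)$ for $k\ge2$. By Duhamel's formula, $|c_k|\le A_ke^{k\sigma t}$, where
$$A_1=v_0^{-2},\qquad A_k=(\sigma-a\lambda)^{-1}\sum_{i=1}^{k-1}A_iA_{k-i}.$$
This is the Catalan recursion, so $A_k\le C_*^k$ with $C_*$ *independent of $n$ and $T$*.

Thus the $k$-th term of (5.1) is bounded by $(C_*e^{\sigma t}\varphi)^k$. The series defines a smooth solution for $t\ge-T$ in $\mathcal O:=\{C_*e^{\sigma t}\varphi<1\}$. The set $\mathcal O$ contains the backward cone of each of its points, because $|D\varphi|\le\lambda\varphi$ and $\sigma>a\lambda$.

Fix $a<a'<a''<\sigma/\lambda$ and a radial cut-off $0\le\chi\le1$, equal to $1$ on $B_{a'}$ and supported in $B_{a''}$. Let
$$g_T(x):=v_0^{-2}e^{-\sigma T}\varphi(x)\chi(x/T).$$
For fixed $n$, every $C^l$ norm of $g_T\ge0$ is $O(e^{-cT})$. Let $(\rho^{n,T},j^{n,T})$ be the radial solution with data $(g_T,0)$ at $t=-T$. For large $T$ it agrees with (5.1) on any given compact subset of $\mathcal O$, as long as it exists.

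### The limit of large dimension

As $T\to\infty$, Duhamel's formula shows inductively that $e^{-k\sigma t}c_k$ converges to a limit independent of $t$. The density in (5.1) therefore converges to $\sum_ke^{k\sigma t}f_k$, where $f_1=\varphi$. In the variable $z:=|x|-n/b$,
$$f_k''+b_n(z)f_k'-\lambda_k^2f_k=(1+\tau k\sigma)\sum_{i=1}^{k-1}f_if_{k-i},\qquad b_n(z):=\frac{n-1}{n/b+z}.$$
Here $\lambda_k^2:=(k\sigma-1)(1+\tau k\sigma)$, so that $\lambda_k>k\lambda$ for $k\ge2$. The corresponding radial flux is $-\sum_ke^{k\sigma t}f_k'/(1+\tau k\sigma)$.

Now let $n\to\infty$, so that $b_n\to b$ locally uniformly. Any limit of $\varphi$ is a positive nondecreasing solution of $f''+bf'=\lambda^2f$ on $\mathbb R$ with $f(0)=1$. Hence $\varphi\to e^{qz}$.

For $k\ge2$, any limit of $f_k$ is bounded by $C_*^ke^{kqz}$ on $\mathbb R$. Since $k^2q^2+bkq\le k^2\lambda^2<\lambda_k^2$, no nonzero solution of the homogeneous limit equation obeys such a bound. By induction, $f_k\to\alpha_ke^{kqz}$ in $C^1_{loc}$, with $\alpha_1=1$ and $|\alpha_k|\le C_*^k$.

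Set $\xi:=t+qz/\sigma$. We have shown that, as $T\to\infty$ and then $n\to\infty$, the density and radial flux in (5.1) converge locally uniformly in $\{C_*e^{\sigma\xi}<1\}$. The limit is a traveling wave $(U,V)(\xi)$ of
$$\rho_t+j_z+bj=\rho-\rho^2,\qquad\tau j_t+\rho_z=-j, \tag{5.2}$$
with $U=\sum_k\alpha_ke^{k\sigma\xi}$. Eliminating $V$, and writing $\tau_*:=\tau-q^2/\sigma^2>0$, we find
$$\tau_*U''+\tau(2U-P)U'=U-U^2. \tag{5.3}$$
We extend $(U,V)$ to its maximal interval of existence $(-\infty,t_*)$.

**Lemma 5.1.** *We have $t_*<\infty$ and $\int^{t_*}U^2=\infty$.*

*Proof.* Let $\mathcal E:=\frac12\tau_*U'^2+\frac13U^3-\frac12U^2$ and $Y:=\tau_*U'+\tau(U^2-PU)$. By (5.3),
$$\mathcal E'=\tau(P-2U)U'^2,\qquad Y'=U-U^2.$$
Near $-\infty$, both $U$ and $\mathcal E$ increase from $0$. The energy can decrease only where $U>P/2>3/2$, and there it is bounded below by a positive constant. Hence, from any fixed time on, $\mathcal E\ge c>0$, and so $|U'|\ge c$ whenever $U\le3/2$.

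It follows that $U$ cannot be eventually monotone and bounded. Indeed, the equation for $Y$ would then force $t_*=\infty$ and a limit in $\{0,1\}$. Nor can $U$ increase to $+\infty$, since $\mathcal E$ is nonincreasing for $U>P/2$. So $U'$ vanishes somewhere. At any zero of $U'$ we have $U>3/2$, and hence $U''<0$. There is thus exactly one zero, after which $U$ decreases to $-\infty$.

Once $U<0$, $Y$ decreases, and so $\tau_*U'\le C-\tau U^2$. This gives $t_*<\infty$. If $U^2$ were integrable up to $t_*$, then $Y$ would be bounded and $U'$ integrable, contradicting $U\to-\infty$. ∎

### Blow-up

**Proposition 5.2.** *If $n$ is large, then for all large $T$ the solution $\rho^{n,T}$ does not exist on all of $[-T,t_*+1]$.*

*Proof.* Suppose not. Then there are $n\to\infty$ and $T_n$, as large as we wish, such that the solutions $(\rho^n,j^n):=(\rho^{n,T_n},j^{n,T_n})$ exist up to time $t_*+1$. They solve (5.2) with $b_n$ in place of $b$. Choosing $T_n$ large, we may assume that they converge to $(U,V)$ locally uniformly in $\{C_*e^{\sigma\xi}<1,\ t\le t_*+1\}$.

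Since $\sigma>aq$, a backward cone with vertex in $\{\xi<t_*\}$ stays in that half-plane, and its sufficiently early sections lie in the region of convergence. Integrating along the characteristics of (5.2) and using Gronwall's inequality, we get locally uniform convergence in $\{\xi<t_*,\ t\le t_*+1\}$.

Let $\Psi:=\zeta(z)^4(t_*+1-t)^4$ for $|t-t_*|\le1$, where $\zeta\ge0$ is smooth, nonzero and supported in $\{|z|\le\sigma/(2q)\}$. Set $\Phi:=\Psi-\tau\Psi_t\ge\Psi$ and $\Theta:=\Psi_z-b_n\Psi$. As in (2.2),
$$\frac d{dt}\int(\Phi\rho^n+\tau\Theta j^n)\,dz=\int\big((\Phi+\Phi_t+\Theta_z)\rho^n-\Phi(\rho^n)^2\big)\,dz .$$
The integral on the left vanishes at $t=t_*+1$. It is bounded in $n$ at $t=t_*-1$, where $\xi\le t_*-1/2$ on the support of $\zeta$. Moreover, $|\Phi+\Phi_t+\Theta_z|\le C\Psi^{1/2}$.

Young's inequality now gives $\iint\Psi(\rho^n)^2\le C$. By Fatou's lemma, $\iint_{\xi<t_*}\Psi U^2<\infty$. This contradicts Lemma 5.1. ∎

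*Proof of Theorem 1.3.* Fix $n$ as in Proposition 5.2. Let $T_k:=2^k$, $\epsilon_k:=4^{-k}$ and $x_k:=(1/k,0,\dots,0)$, and set
$$\rho_0(x):=\sum_{k\ge k_0}g_{T_k}\Big(\frac{x-x_k}{\epsilon_k}\Big).$$
The $k$-th term is supported in a ball of radius $a''2^{-k}$, and its $C^l$ norm is $O(T_k^{2l}e^{-cT_k})$. Hence $\rho_0$ satisfies (1.4) if $k_0$ is large.

The distance from the $k$-th ball to the others is of order $k^{-2}$. By the finite speed of propagation, for large $k$ the $k$-th term evolves independently of the others up to time $2\sqrt{\epsilon_k}=2^{1-k}$. For $\epsilon=\epsilon_k$ this corresponds to the microscopic time $2T_k>T_k+t_*+1$. By Proposition 5.2, the solution does not exist that long. ∎

## Appendix: An interpolation inequality

**Lemma A.1.** *Let $\Omega\subset\mathbb R^d$ be bounded, open and convex, with $0\in\overline\Omega$. Let $w$ be positive, bounded and continuous in $\Omega$, and homogeneous of degree $\nu\ge0$. For every $l$ there are $K$ and $C$ such that, for $|\alpha|\le l$,*
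$$|D^\alpha f(0)|\le C\Big(\int_\Omega w|f|\Big)^{3/4}\|f\|_{C^K(\Omega)}^{1/4}.$$
*If $w=1$ and $\Omega$ is a unit ball, the constants do not depend on the position of $0$ in $\overline\Omega$.*

*Proof.* Normalize $\|f\|_{C^K}=1$ and $\int_\Omega w=1$, and let $I:=\int_\Omega w|f|\le1$. Let $T$ be the Taylor polynomial of $f$ at $0$ of degree $K-1$. For $0<h\le1$, the equivalence of norms on polynomials of that degree gives
$$h^{|\alpha|}|D^\alpha f(0)|\le C\int_\Omega w(y)|T(hy)|\,dy\le C\big(h^{-d-\nu}I+h^K\big).$$
Take $h=I^{1/(K+d+\nu)}$, and choose $K$ so that $(K-l)/(K+d+\nu)\ge3/4$. ∎
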